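\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQbar}{\overline{\QQ}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mfa}{\mathfrak{a}}

\begin{document}
\title{Relative Bogomolov extensions by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extension $L/K$ of subfields of $\QQbar$ is called Bogomolov if the positive heights of elements of $L\setminus K$ are bounded away from zero. A theorem of Grizzard states that if $K$ is unramified over a number field at the primes above a rational prime $\ell$, then $K$ has a nontrivial Bogomolov extension $K(\sqrt[\ell]{\alpha})$. We give a short proof, with an explicit bound, from the triangle inequality and the product formula. It uses no discriminants and no earlier lower bound for heights. Two examples show that $\alpha$ cannot in general be taken prime to $\ell$, and that our bound has the right dependence on the ramification index.
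\end{abstract}
\maketitle

\section{Introduction}\label{intro}

All fields of algebraic numbers below lie in one algebraic closure $\QQbar$ of $\QQ$, and $h$ is the absolute logarithmic Weil height. Following Bombieri and Zannier \cite{BZ}, a field has the \emph{Bogomolov property}, (B), if the positive values of $h$ on it are bounded away from zero. Grizzard \cite{Gr} introduced a version for extensions, which is of interest when the base field has points of small height.

\begin{definition}
An extension $L/K$ inside $\QQbar$ is \emph{Bogomolov}, or has property (RB), if for some $\varepsilon>0$ no $\gamma\in L\setminus K$ satisfies $0<h(\gamma)<\varepsilon$.
\end{definition}

Our purpose is to give a simple proof of his main result \cite[Theorem 1.4]{Gr}, in the following explicit form.

\begin{theorem}\label{main}
Let $K/\QQ$ be algebraic and let $\ell$ be a rational prime. Suppose that $K$ contains a number field $F$ whose primes above $\ell$ are all unramified in $K/F$. Such an $F$ exists, in particular, if $K/\QQ$ is Galois and $\ell$ has finite ramification index in $K$. Then $K$ has a Bogomolov extension of degree $\ell$.

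More precisely, let $\alpha\in\mcO_F$ have order exactly $1$ at every prime $\mfp\mid\ell$ of $F$, and put $e=\max_{\mfp\mid\ell}e(\mfp|\ell)$. Then, for any choice of the root, $L=K(\sqrt[\ell]{\alpha})$ has degree $\ell$ over $K$, and
\begin{equation}\label{bound}
h(\gamma)\geq\frac{\log\ell}{2e\ell^2}\qquad\text{for all }\gamma\in L\setminus K.
\end{equation}
\end{theorem}

\noindent The field $K$ need not have (B): it may contain $(\ell+1)^{1/N}$ for every $N$ prime to $\ell$.

We recall the earlier work that bears on the theorem and on its proof. The argument in \cite{Gr} has three ingredients. Silverman's inequality \cite{Si} bounds the height of a generator in terms of a relative discriminant, Hecke's theory of Kummer extensions estimates that discriminant, and Garza's archimedean bound \cite{Ga} treats fields with many real places. We need none of them. We also choose $\alpha$ differently. In \cite{Gr} it is prime to $\ell$, and for some $K$ no such choice works, so that argument needs a correction (Example \ref{unit} and Remark \ref{compare}). Our references to \cite{Gr} are to the arXiv text of 2013; we have not consulted the journal version. We know of no other proof in the literature. The recent results of \cite{CDPT} on radical extensions assume control of the small points in finite extensions of the base field, and the relative Bogomolov property of \cite{JT} is a different notion.

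The plan of our proof comes from Bombieri and Zannier's proof of the Northcott property for abelian extensions of bounded exponent of a number field \cite[Theorem 1]{BZ}; see also \cite[Section 4.5]{BG} and \cite{Ca}. One expands a number $\gamma$ in powers of a radical, recovers a single term $\beta$ from the conjugates of $\gamma$, and bounds $h(\beta)$ from below because $\beta$ is not a unit at the ramified places. Dubickas \cite{Du} uses a related device for pure number fields. For an $\ell$th root, the usual estimates for sums and products give
\[
h(\beta)\leq \ell\, h(\gamma)+2\log\ell .
\]
The constant is harmless when the ramified prime is large compared with the degree, but here it exceeds the lower bound for $h(\beta)$. What we add is that the constant vanishes when the ramified prime is $\ell$ itself. The term $\beta$ is an \emph{average} of $\ell$ conjugates of $\gamma$ multiplied by roots of unity. Averaging can increase absolute values only above $\ell$, and at those places ramification prevents any cancellation among the terms of $\gamma$.

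Section \ref{lower} fixes notation and carries out this argument. In Section \ref{lth} we check that it applies to the $\alpha$ of Theorem \ref{main}. Section \ref{examples}, which is not needed for the proof, contains the examples and the comparison with \cite{Gr}.

\section{Lower bounds and a valuation criterion for (RB)}\label{lower}

For a place $v$ of a number field $E$, let $|\cdot|_v$ be the absolute value extending the usual real or $p$-adic one on $\QQ$, and put $n_v=[E_v:\QQ_v]/[E:\QQ]$. Thus $\sum_{v\mid\ell}n_v=1$. The height of $x\in E$ is
\[
h(x)=\sum_v n_v\log^+|x|_v .
\]
It does not depend on $E$, and conjugate numbers have equal heights \cite[Section 1.5]{BG}. Since $2\log^+t=|\log t|+\log t$, the product formula gives
\begin{equation}\label{twoh}
2h(x)=\sum_v n_v\bigl|\log|x|_v\bigr|\qquad(x\in E^\times).
\end{equation}
By an \emph{$\ell$-adic absolute value} we mean an absolute value on $\QQbar$ extending the usual $\ell$-adic one on $\QQ$. Every $|\cdot|_v$ with $v\mid\ell$ is the restriction of one of these.

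\begin{proposition}\label{crit}
Let $K\subseteq\QQbar$ be a field, $\ell$ a prime, $e\geq1$ and $\alpha\in K^\times$. Suppose that every $\ell$-adic absolute value satisfies
\begin{equation}\label{hyp}
|K^\times|=|\alpha|^{\ZZ}\qquad\text{and}\qquad|\alpha|\leq\ell^{-1/e}.
\end{equation}
If $\theta^\ell=\alpha$, then $L=K(\theta)$ has degree $\ell$ over $K$ and satisfies \eqref{bound}.
\end{proposition}

\begin{proof}
Consider a sum $\gamma=\sum_{k=0}^{\ell-1}a_k\theta^k$ with $a_k\in K$, and any $\ell$-adic absolute value. By \eqref{hyp},
\begin{equation}\label{class}
|a_k\theta^k|\in|\theta|^{k+\ell\ZZ}\qquad\text{whenever }a_k\neq0 .
\end{equation}
As $|\theta|<1$, the nonzero terms of the sum have distinct absolute values, so
\begin{equation}\label{max}
|\gamma|=\max_k|a_k\theta^k| .
\end{equation}
In particular $1,\theta,\dots,\theta^{\ell-1}$ are linearly independent over $K$. They therefore form a basis of $L/K$, and $x^\ell-\alpha$ is irreducible over $K$.

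Now suppose that $\gamma\notin K$, and pick a nonzero term $\beta=a_i\theta^i$ with $0<i<\ell$. Let $\zeta$ be a primitive $\ell$th root of unity. By irreducibility, the numbers $\gamma_j=\sum_k a_k(\zeta^j\theta)^k$ are conjugates of $\gamma=\gamma_0$. Since $\sum_{j=0}^{\ell-1}\zeta^{j(k-i)}=0$ for $k\neq i$, we have
\begin{equation}\label{avg}
\beta=\frac1\ell\sum_{j=0}^{\ell-1}\zeta^{-ij}\gamma_j .
\end{equation}
At \emph{every} place $v$ of $E=\QQ(\zeta,\theta,a_0,\dots,a_{\ell-1})$ we then have
\[
|\beta|_v\leq\max_j|\gamma_j|_v .
\]
Indeed, for archimedean $v$ this follows from \eqref{avg} and the triangle inequality. For finite $v\nmid\ell$ it follows from \eqref{avg} and the ultrametric inequality, as $|\ell|_v=1$. For $v\mid\ell$ it follows from \eqref{max}. Hence $\log^+|\beta|_v\leq\sum_j\log^+|\gamma_j|_v$, and summing over $v$ with the weights $n_v$ gives
\[
h(\beta)\leq\ell\, h(\gamma).
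\]

On the other hand, for each $v\mid\ell$, \eqref{class} shows that $|\beta|_v$ is a power of $|\theta|_v\leq\ell^{-1/(e\ell)}$ with nonzero integer exponent. So by \eqref{twoh},
\[
2\ell\,h(\gamma)\geq 2h(\beta)\geq\sum_{v\mid\ell}n_v\bigl|\log|\beta|_v\bigr|\geq\frac{\log\ell}{e\ell}.\qedhere
\]
\end{proof}

\section{Roots of a uniformizer and the proof of Theorem \ref{main}}\label{lth}

\begin{proof}[Proof of Theorem \ref{main}]
Elements $\alpha\in\mcO_F$ of order $1$ at every $\mfp\mid\ell$ exist by the Chinese Remainder Theorem. An $\ell$-adic absolute value corresponds on $F$ to some $\mfp\mid\ell$, so $|\alpha|=\ell^{-1/e(\mfp|\ell)}\leq\ell^{-1/e}$. If $a\in K^\times$, then $\mfp$ is unramified in $F(a)$, so $|a|\in|F^\times|=|\alpha|^\ZZ$. Thus \eqref{hyp} holds, and Proposition \ref{crit} gives $[L:K]=\ell$ and \eqref{bound}.

It remains to find $F$ when $K/\QQ$ is Galois and $\ell$ has finite ramification index in $K$. Among the finite Galois extensions of $\QQ$ in $K$, let $F$ be one in which the ramification index of $\ell$ is largest. Ramification indices multiply in towers, so $M/F$ is unramified above $\ell$ for every finite Galois $M/\QQ$ with $F\subseteq M\subseteq K$. The union of these fields $M$ is $K$.
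\end{proof}

\section{Examples and comparison with the discriminant method}\label{examples}

In both examples $F$ is a number field and $K$ is its maximal algebraic extension unramified above $\ell$. Call $u\in K^\times$ a \emph{unit above $\ell$} if $|u|=1$ for all $\ell$-adic absolute values. If $\ell\nmid N$, then $K$ contains the $N$th roots of such a $u$, since $x^N-u$ is separable modulo each prime of $F(u)$ above $\ell$.

Let $L=K(\theta)$, where $\theta\notin K$ and $\theta^\ell=\alpha\in K$. Suppose that $t\geq1$ is an integer and that $c\in K^\times$ makes $c/\alpha^t$ a unit above $\ell$. Put $N=1+\ell t$ and choose $y\in K$ with $y^N=c/\alpha^t$. Then $(\theta y)^N=\theta c$, so
\begin{equation}\label{small}
\theta y\in L\setminus K\qquad\text{and}\qquad h(\theta y)=\frac{h(\theta c)}{1+\ell t}.
\end{equation}

\begin{example}[$\alpha$ prime to $\ell$]\label{unit}
If $\alpha$ is a unit above $\ell$, then $L/K$ is not Bogomolov. To see this, choose $c\in\{1,\ell+1\}$ so that $\theta c$ is not a root of unity, and let $t\to\infty$ in \eqref{small}.
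\end{example}

\begin{example}[Dependence on $e$]\label{dep}
Let $F=\QQ(\ell^{1/e})$. We show that, whatever $\alpha\in K$ is used,
\begin{equation}\label{upper}
\inf_{\gamma\in L\setminus K}h(\gamma)\leq\frac{\log\ell}{e}.
\end{equation}
For fixed $\ell$, the order $1/e$ in \eqref{bound} is therefore best possible.

Put $M=F(\alpha)$ and $m=[M:\QQ]$. After multiplying $\theta$ by an element of $M^\times$, we may assume that $0\leq\operatorname{ord}_\mfP\alpha<\ell$ for all primes $\mfP\mid\ell$ of $M$. Put $\mfa=\prod_{\mfP\mid\ell}\mfP^{\operatorname{ord}_\mfP\alpha}$. Each $\mfP$ has ramification index $e$ over $\ell$, so $\mfa^e$ divides $\ell^\ell\mcO_M$. Let $t$ be a positive multiple of the class number of $M$. By Dirichlet's unit theorem, $\mfa^t$ has a generator $c$ whose complex conjugates all have modulus at most $C\,N_{M/\QQ}(\mfa)^{t/m}$, where $C\geq1$ depends only on $M$. Then $c/\alpha^t$ is a unit above $\ell$, and
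\[
h(\theta c)\leq h(\theta)+\log C+\frac{t\ell\log\ell}{e}.
\]
Letting $t\to\infty$ in \eqref{small} proves \eqref{upper}.
\end{example}

\begin{remark}\label{compare}
The proof in \cite[Section 3]{Gr} takes $\alpha$ to be a unit above $\ell$, and ends with a lower bound depending on $\ell$ alone. Neither feature is part of the theorem stated there, and the examples show that neither is possible in general. The discrepancy comes from the form in which Silverman's inequality is used. For a number field $M$ of degree $m$ and $B=M(\gamma)$ of degree $s>1$ over $M$, with relative discriminant $D_{B/M}$, the inequality reads
\begin{equation}\label{silv}
h(\gamma)\geq\frac1{2(s-1)}\left(\frac{\log N_{M/\QQ}(D_{B/M})}{sm}-\log s\right);
\end{equation}
see \cite[Theorem 2]{Si} and \cite[Theorem 3.1]{OS}. In \cite{Gr} the term $\log s$ is multiplied by $\delta/m$, where $\delta$ is the number of archimedean places of $M$, with complex places counted once. That version fails for $M=\QQ(\sqrt{-3})$ and $\gamma=\sqrt{-1}$: the norm of the discriminant is $16$, and one would obtain $0\geq\frac14\log2$.

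With the $\alpha$ of Theorem \ref{main}, the discriminant method does work. Given $\gamma\in L\setminus K$, let $M$ be generated over $F$ by its coefficients $a_k$, so that $B=M(\theta)$. The polynomial $x^\ell-\alpha$ is Eisenstein at every prime $\mfP\mid\ell$ of $M$, so $\ell^\ell\prod_{\mfP\mid\ell}\mfP^{\ell-1}$ divides $D_{B/M}$. Then \eqref{silv} gives $h(\gamma)\geq(\log\ell)/(2e\ell)$. This gains a factor $\ell$ over \eqref{bound}, at the price of relying on Silverman's theorem and on the theory of discriminants.
\end{remark}

\end{document}
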